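\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{dhef}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\huz}{H^1_0(\Omega)}
\newcommand{\io}{\int_\Omega}
\newcommand{\D}{\nabla}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\de}{\delta}
\newcommand{\tu}{\tilde u}
\newcommand{\tU}{\tilde U}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title[Extremal solutions and a gap phenomenon]{Elliptic equations with a singular quadratic gradient term: extremal solutions and a gap phenomenon}
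\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the set of $\la>0$ for which a class of Dirichlet problems, modelled on
$$
-\dive(M(x)\D u)+\frac{|\D u|^2}{(1-u)^\gamma}=\la f\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\partial\Omega,
$$
has a solution with $u<1$ almost everywhere. Here $f$ is positive, $M$ is merely measurable, and no growth condition is imposed on the singular coefficient. This set is either $(0,\infty)$ or an interval $(0,\La^*]$, and in the latter case the solutions first touch the singular level at some $\La\le\La^*$. We prove that $\La=\La^*$ if $M$ and $f$ are continuous. For the Laplacian and measurable $f$ we find the necessary and sufficient condition on the singularity under which $\La=\La^*$ always holds. In the model it reads $\gamma\le1$, whereas for $1<\gamma<2$ the ratio $\La^*/\La$ can be arbitrarily large. These results answer the questions, and prove the conjecture, of Boccardo, Leonori, Orsina and Petitta.
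\end{abstract}

\maketitle

\section{Introduction and statement of results}

Given a bounded Lipschitz domain $\Omega\subset\rn$, $N\ge1$, and a nonnegative $g\in L^1(\Omega)$, consider the problem
\begin{equation}\label{main}
\begin{cases}
-\dive(M(x)\D u)+h(u)|\D u|^2=g&\mbox{in }\Omega,\\
u=0&\mbox{on }\partial\Omega.
\end{cases}
\end{equation}
Throughout the paper $M$ is a measurable symmetric matrix with
\begin{equation}\label{ell}
\alpha|\xi|^2\le M(x)\xi\cdot\xi\le\beta|\xi|^2,\qquad 0<\alpha\le\beta,
\end{equation}
and $h:[0,\si)\to[0,\infty)$ is continuous, strictly increasing and unbounded, with $0<\si<\infty$. The model case is
\begin{equation}\label{mod}
\si=1,\qquad h(s)=(1-s)^{-\gamma},\qquad\gamma>0.
\end{equation}

Problem \eqref{main} was studied by Boccardo, Leonori, Orsina and Petitta \cite{BLOP}; see \cite{DPP} for its semilinear counterpart and \cite{GS} for a gradient term that changes sign at the singularity. It is proved in \cite{BLOP} that a solution with $u<\si$ a.e.\ exists for every $g$ if $\sqrt h\notin L^1(0,\si)$. For $g=\la f$, that paper introduces
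$$
\La_f=\sup\{\la>0:\ \eqref{main}\mbox{ has a solution with }\|u\|_{L^\infty}<\si\}
$$
and shows that $\La_f$ is finite in two cases: when $h\in L^1(0,\si)$, and when $M\equiv I$, $\inf f>0$ and $h(s)\sim C(\si-s)^{-\gamma}$ with $1\le\gamma<2$. Three problems are left open in \cite[Sections 5 and 6]{BLOP}.
\begin{itemize}
\item[(Q1)] When there is no solution, the approximate solutions converge to a function with a flat zone $\{u=\si\}$. It is conjectured that, if this zone is regular, the limit equation contains no measure on its boundary and the normal derivative of $u$ vanishes there.
\item[(Q2)] Is there a solution for $\la=\La_f$?
\item[(Q3)] Can there be solutions for $\la>\La_f$?
\end{itemize}
Partial answers are given there for the Laplacian in the radial case. We answer all three questions. The answer to (Q3) depends on a new condition on $h$, which is our main result.

We adopt the convention that $h(u)|\D u|^2=0$ on $\{u=\si\}$, where $\D u=0$ a.e.

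\begin{dhef}\label{def}
A \emph{relaxed solution} of \eqref{main} is a function $u\in\huz$ such that $0\le u\le\si$, $h(u)|\D u|^2\in L^1(\Omega)$ and
$$
\io M\D u\cdot\D\vp+\io h(u)|\D u|^2\vp=\int_{\{u<\si\}}g\,\vp\qquad\forall\vp\in\huz\cap L^\infty(\Omega).
$$
It is a \emph{solution} if in addition $u<\si$ a.e.
\end{dhef}

The second notion is the one of \cite{BLOP}. We begin with (Q1), for which no regularity of the flat zone is needed.

\begin{theo}\label{trel}
For every nonnegative $g\in L^1(\Omega)$, problem \eqref{main} has exactly one relaxed solution. It is the strong limit in $\huz$ of the approximate solutions of \cite{BLOP}, recalled in \eqref{app} below. In particular, \eqref{main} has at most one solution.
\end{theo}

From now on $g=\la f$, where
\begin{equation}\label{hf}
f\in L^p(\Omega),\quad p>\max\{1,N/2\},\qquad f>0,\quad 1/f\in L^\infty_{\rm loc}(\Omega).
\end{equation}
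We denote by $u_\la$ the relaxed solution, and we set $F_\la=\{u_\la=\si\}$.

\begin{theo}\label{tthr}
Assume \eqref{hf}. Then $u_\la\in C(\overline\Omega)$ and $|\partial F_\la|=0$ for all $\la>0$. If $\sqrt h\notin L^1(0,\si)$, then $F_\la$ is always empty. If $\sqrt h\in L^1(0,\si)$, then $0<\La_f<\infty$ and there is $\La_f^*\in[\La_f,\infty)$ such that:
\begin{itemize}
\item[i)] $F_\la$ is empty for $\la<\La_f$;
\item[ii)] $F_\la$ is a nonempty set of measure zero for $\La_f\le\la\le\La_f^*$;
\item[iii)] $F_\la$ contains a ball for $\la>\La_f^*$.
\end{itemize}
Hence \eqref{main} has a solution if and only if $\la\le\La_f^*$. If moreover $f\in L^\infty_{\rm loc}(\Omega)$, then $\si-u_\la(x)\le C\dist(x,F_\la)^2$ near $F_\la$.
\end{theo}

So the answer to (Q2) is yes. The last estimate says that $u_\la$ is differentiable, with zero gradient, at every point of $F_\la$, which completes the answer to (Q1).

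\begin{remark}
Some positivity of $f$ is necessary in ii). Let $M\equiv I$, $\Omega=B_2$, $f=\chi_{B_2\setminus B_1}$ and $\sqrt h\in L^1(0,\si)$. By uniqueness $u_\la$ is radial, and by Lemma \ref{leq} below it is nonincreasing in $|x|$ and constant in $B_1$. Thus $F_\la$ contains $B_1$ as soon as it is nonempty, which happens for large $\la$ by Lemma \ref{lnd}. There is then no solution for $\la=\La_f$.
\end{remark}

Question (Q3) asks whether $\La_f<\La_f^*$ is possible. For continuous data it is not, whatever $h$ is.

\begin{theo}\label{tcont}
Assume \eqref{hf} and $\sqrt h\in L^1(0,\si)$. If $M$ and $f$ are continuous in $\Omega$, then $F_\la$ is contained in the interior of $F_\mu$ whenever $\la<\mu$. In particular $\La_f^*=\La_f$.
\end{theo}

For discontinuous data the answer is decided by the quantity
\begin{equation}\label{Theta}
\Theta(h)=\limsup_{s\to\si^-}\ \frac{\displaystyle\int_0^sh(t)\,dt}{\displaystyle\sqrt{h(s)}\int_s^\si\sqrt{h(t)}\,dt}\,.
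\end{equation}

\begin{theo}\label{tmain}
Let $\sqrt h\in L^1(0,\si)$.
\begin{itemize}
\item[a)] Suppose that $\Theta(h)=\infty$, and that $f\in L^\infty_{\rm loc}(\Omega)$ satisfies \eqref{hf}. Suppose also that $M\equiv I$, or that $h\in L^1(0,\si)$, or that $h$ is $C^1$ near $\si$ and $(1/h)'$ has a limit in $[-\infty,0]$ at $\si$. Then $F_\la$ is contained in the interior of $F_\mu$ whenever $\la<\mu$, and $\La_f^*=\La_f$.
\item[b)] Suppose that $\Theta(h)<\infty$ and $M\equiv I$. Then for every $\Omega$ and every $T>1$ there is a function $f$, taking only two positive values, such that $\La_f^*\ge T\La_f$.
\end{itemize}
In particular, for the Laplacian, $\La_f^*=\La_f$ holds for all $f$ bounded between two positive constants if and only if $\Theta(h)=\infty$.
\end{theo}

The condition on $(1/h)'$ is the one used in the radial analysis of \cite[Section 6]{BLOP}. We make no claim about a discontinuous $M$ when all three alternatives in a) fail.

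\begin{example}
In the model case \eqref{mod}, $\Theta(h)=\infty$ for $\gamma\le1$, and $\Theta(h)=\frac{2-\gamma}{2(\gamma-1)}$ for $1<\gamma<2$. For measurable $M$, and $f$ bounded between two positive constants, there are therefore three regimes.
\begin{itemize}
\item[i)] If $0<\gamma\le1$, a solution exists if and only if $\la\le\La_f<\infty$.
\item[ii)] If $1<\gamma<2$, the same is true for continuous $M$ and $f$, but not in general. Solutions that touch the level $1$ on a null set can exist throughout an interval $[\La_f,\La_f^*]$ with $\La_f^*/\La_f$ arbitrarily large.
\item[iii)] If $\gamma\ge2$, there is a solution with $\max u<1$ for every $\la$.
\end{itemize}
In particular, the nonexistence for all $\la>\La_f$ listed in the summary in the introduction of \cite{BLOP} requires a further assumption when $1<\gamma<2$.
\end{example}

For $M\equiv I$, the change of unknown used in \cite{BLOP} turns \eqref{main} into a dead core problem $\Delta W=\la fG(W)$, and our theorems are also statements about that problem. Its classical theory \cite{BSS,FP,AP} deals mainly with constant $f$ and $G(w)\approx w^q$, $0<q<1$. This corresponds to $\gamma=1$, while $\gamma>1$ gives $G(w)\approx w|\log w|^{\gamma/(\gamma-1)}$. The condition $\sqrt h\notin L^1(0,\si)$ corresponds to that of V\'azquez \cite{V}. For semilinear equations with measurable coefficients, the associated Harnack inequality and Keller--Osserman theorem are due to Julin \cite{J} and to Sirakov and Sobral \cite{SSo}; see also \cite{SS}. The estimates of Section 3 are of the same kind, but for general $M$ problem \eqref{main} cannot be made semilinear, so we prove them directly. With constant coefficients, the strict ordering of free boundaries can be obtained by comparing a solution with its translates; see \cite{FY} for the role of such orderings in monotone families. Theorem \ref{tcont} is a perturbative version of this argument. To our knowledge, the gap $\La_f<\La_f^*$ and the condition $\Theta(h)=\infty$ are new even for the semilinear problem.

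The paper is organized as follows. Theorem \ref{trel} is proved in Section 2. Section 3 contains estimates near the level $\si$, and Section 4 derives Theorem \ref{tthr} from them. Theorems \ref{tcont} and \ref{tmain} a) are proved in Section 5, and the example of Theorem \ref{tmain} b) is built in Section 6.

\medskip

{\bf Notation.} We write $Lw=\dive(M\D w)$, and we take $\alpha=\beta=1$ when $M\equiv I$. We shall use two standard estimates for nonnegative $H^1$ functions, whose constants do not depend on $r$ (see \cite[Theorem 8.18]{GT}, \cite[Theorem 4.1]{HL} and, for unbounded $V$, \cite{SS}).
\begin{itemize}
\item[(WH)] If $Lw\le Vw+\phi$ in $B_{4r}$, $p>\max\{1,N/2\}$ and $r^2(\fint_{B_{4r}}|V|^p)^{1/p}\le1$, then $\fint_{B_{2r}}w\le C\big(\inf_{B_r}w+r^2(\fint_{B_{4r}}|\phi|^p)^{1/p}\big)$.
\item[(LB)] If $Lw\ge0$ in $B_{2r}$ and $s>0$, then $\sup_{B_r}w\le C_s(\fint_{B_{2r}}w^s)^{1/s}$.
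\end{itemize}

\section{Proof of Theorem \ref{trel}}

In \cite{BLOP}, uniqueness is obtained for $M\equiv I$ by the method of \cite{AS}. For general $M$ we use the convexity of the lower order term in the gradient, a known device (see \cite{BBGK,LP}). Here it has the additional effect of keeping us away from the singularity.

\begin{lemma}\label{lcomp}
Let $v$ and $u$ be relaxed solutions with data $g_1$ and $g_2$. If $0<\theta\le1$ and $\theta g_1\le g_2$, then $\theta v\le u$.
\end{lemma}

\begin{proof}
Since $g_1\ge0$, it suffices to treat $\theta<1$. Let $z=(\theta v-u)^+$. On $\{z>0\}$ we have $u<\theta\si$ and $u<v$, and by convexity $|\D u|^2\le\theta|\D v|^2+|\D z|^2/(1-\theta)$. Hence, a.e.\ on this set,
$$
\theta g_1\chi_{\{v<\si\}}\le g_2\chi_{\{u<\si\}},\qquad h(u)|\D u|^2-\theta h(v)|\D v|^2\le\frac{h(\theta\si)}{1-\theta}|\D z|^2 .
$$
Test both equations with $e^{\kappa z}-1$, multiply that of $v$ by $\theta$, and subtract. This gives
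$$
\alpha\kappa\io e^{\kappa z}|\D z|^2\le\frac{h(\theta\si)}{1-\theta}\io e^{\kappa z}|\D z|^2 .
$$
For large $\kappa$ we conclude that $z=0$.
\end{proof}

The next fact is known for the Laplacian, even without the sign condition \cite{APR}.

\begin{lemma}\label{llevel}
If $0\le w\in H^1(\Omega)\cap L^\infty(\Omega)$ and $Lw=\phi\in L^1(\Omega)$, then $\phi=0$ a.e.\ on $\{w=0\}$.
\end{lemma}

\begin{proof}
Let $x_0$ be a density point of $\{w=0\}$ and a Lebesgue point of $\phi$. Set $w_r(y)=r^{-2}w(x_0+ry)$. Then $L_rw_r=\phi_r$ in $B_1$, where $L_r$ is the rescaled operator and $\phi_r\to\phi(x_0)$ in $L^1(B_1)$ as $r\to0$. Write $w_r=v_r+z_r$ with $L_rv_r=0$ and $z_r\in H^1_0(B_1)$. By \cite{St}, $z_r$ is bounded in $W^{1,s}_0(B_1)$ for some $s\in(1,2)$.

The function $v_r$ is nonnegative by the maximum principle, and equals $-z_r$ on $\{w_r=0\}$. For small $r$ this set fills at least half of $B_{1/2}$, so $\inf_{B_{1/2}}v_r\le C$. By the Harnack and Caccioppoli inequalities, $\D v_r$ is bounded in $L^2(B_{1/2})$. Thus $\D w_r$ is bounded in $L^s(B_{1/2})$, and it vanishes outside a set whose measure tends to zero. Therefore $\D w_r\to0$ in $L^1(B_{1/2})$, and the equation gives $\phi(x_0)=0$.
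\end{proof}

\begin{proof}[Proof of Theorem \ref{trel}]
Uniqueness follows from Lemma \ref{lcomp}. The approximating problems of \cite{BLOP} are
\begin{equation}\label{app}
-Lu_n+h_n(u_n)|\D u_n|^2=\min\{g,n\},\qquad u_n\in\huz,
\end{equation}
where, for large $n$, the function $h_n(s)$ equals $nh(1/n)s^+$ for $s<1/n$, $\min\{h(s),n\}$ for $1/n\le s<\si$, and $n$ for $s\ge\si$. Put $b_n=h_n(u_n)|\D u_n|^2$. By \cite[Proposition 2.2]{BLOP}, we have $u_n\ge0$ and $\io b_n\le\io g$, and every subsequence has a further subsequence converging strongly in $\huz$ and a.e.\ to some $u$ with $0\le u\le\si$. It is enough to show that any such $u$ is a relaxed solution.

For $0<k<\si$, let $\eta_k$ be Lipschitz and nondecreasing, with $\eta_k(s)=0$ for $s\le k$ and $\eta_k(s)=1$ for $s\ge(k+\si)/2$. The functions $(1-\eta_k(u_n))h_n(u_n)$ are uniformly bounded, and $\D u=0$ a.e.\ on $\{u=0\}$. Hence
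$$
(1-\eta_k(u_n))b_n\to(1-\eta_k(u))h(u)|\D u|^2\quad\mbox{in }L^1(\Omega).
$$
Letting $k\to\si$, we see that $h(u)|\D u|^2\in L^1(\Omega)$. Moreover, by \eqref{app}, the distribution $\mathcal R=g+Lu-h(u)|\D u|^2$ satisfies
$$
\langle\mathcal R,\vp\rangle=\lim_{k\to\si}\lim_{n\to\infty}\io\eta_k(u_n)b_n\vp\qquad\forall\vp\in C_c^\infty(\Omega).
$$
If $\vp\ge0$, testing \eqref{app} with $\eta_k(u_n)\vp$ gives
$$
0\le\io\eta_k(u_n)b_n\vp\le\io\eta_k(u_n)\big(g\vp-M\D u_n\cdot\D\vp\big).
$$
In the same double limit the right hand side tends to $\int_{\{u=\si\}}g\vp$. So $\mathcal R$ is a function, with $0\le\mathcal R\le g\chi_{\{u=\si\}}$, and $Lu\in L^1(\Omega)$. By Lemma \ref{llevel} applied to $\si-u$, we have $Lu=0$ a.e.\ on $\{u=\si\}$. Hence $\mathcal R=g\chi_{\{u=\si\}}$, as required.
\end{proof}

\section{Estimates near the singular level}

For $0\le s<\si$ define
$$
H(s)=\frac1\beta\int_0^sh,\qquad\de(s)=\int_s^\si e^{H(s)-H(t)}\,dt,\qquad q(s)=\frac{h(s)\de(s)}\beta,
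$$
and set $\de(\si)=0$. Since $H(t)-H(s)\ge h(s)(t-s)/\beta$, we have
\begin{equation}\label{delta}
0\le q\le1,\qquad\de'=q-1,\qquad0<\de(s)\le\si-s .
\end{equation}
Next let
$$
\Psi(s)=\frac1{\de(0)}\int_s^\si e^{-H},\qquad\tau=-\log\Psi=H+\log\frac{\de(0)}\de .
$$
Then $\tau'=1/\de$, and $\tau$ maps $[0,\si]$ increasingly onto $[0,\infty]$. We define $\ell$, $D$ and $G$ by
$$
\ell(\tau(s))=\sqrt{\de(s)},\qquad D(t)=\int_t^\infty\ell,\qquad G(w)=\frac w{\ell(-\log w)^2},\quad G(0)=0.
$$
By \eqref{delta},
\begin{equation}\label{elle}
-\tfrac12\le\ell'/\ell\le0 .
\end{equation}
Consequently $G$ is nondecreasing on $[0,1]$ and $G(w)/w$ is nonincreasing. Also $G(\Psi(s))=-\Psi'(s)$ for $s<\si$.

We have $D(\tau(s))=\int_s^\si\de^{-1/2}$. Since $\de^{-1/2}=q\de^{-1/2}-2(\sqrt\de)'$ and $q\de^{-1/2}\le\sqrt{h/\beta}\le\de^{-1/2}$, we obtain
\begin{equation}\label{DP}
P(s)\le D(\tau(s))\le P(s)+2\sqrt{\de(s)},\qquad\mbox{where }P(s)=\int_s^\si\sqrt{h/\beta}.
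\end{equation}
In particular, $D$ is finite if and only if $\sqrt h\in L^1(0,\si)$.

In this section $u$ is the relaxed solution with datum $g$, and
$$
W=\Psi(u),\qquad U=\tau(u)=-\log W .
$$
We shall see that $\ell(t)$ is the distance over which $U$ changes by one unit when $U\approx t$.

\begin{lemma}\label{leq}
Let $m=1+\beta/\alpha$. Then
\begin{equation}\label{subsup}
LW\le gG(W),\qquad L(W^m)\ge gW^{m-1}G(W)\qquad\mbox{in }\Omega,
\end{equation}
and $\Delta W=gG(W)$ if $M\equiv I$. In any open set where $U$ is bounded,
\begin{equation}\label{eqU}
-LU+Q(\D U)=\frac g{\ell(U)^2},\qquad Q(\xi)=(1-q(u))M\xi\cdot\xi+q(u)\beta|\xi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Test the equation with $e^{-H(\min\{u,k\})}\vp$ and let $k\to\si$. All terms converge by dominated convergence, because $h(u)|\D u|^2\in L^1(\Omega)$. Since $\D W=-G(W)\D u$, we obtain
$$
LW=gG(W)-q(u)\,\frac{(\beta I-M)\D W\cdot\D W}W,
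$$
where the last term is integrable and is understood to be zero on $\{W=0\}$. As $0\le\beta I-M\le(m-1)M$ and $m\ge2$, all the assertions follow from the chain rule.
\end{proof}

\begin{lemma}\label{lnd}
Let $\sqrt h\in L^1(0,\si)$. There is $c_0=c_0(N,\alpha,\beta)>0$ with the following property. If $g\ge\rho>0$ and $U\ge t$ a.e.\ in $B_R(x_0)\subset\Omega$, and if $D(t)\le c_0\sqrt\rho\,R$, then $u=\si$ a.e.\ in $B_{R/2}(x_0)$.
\end{lemma}

\begin{proof}
Let $Z=W^m$, and suppose that $U\ge t'$ in a ball $B_r(x)\subset B_R(x_0)$. By \eqref{subsup}, $LZ\ge\rho\,\ell(t')^{-2}Z$ in this ball. Testing with $Z$ times the square of a cut-off function and using (LB), we get
$$
\sup_{B_{r/4}(x)}Z\le C\Big(\fint_{B_{r/2}(x)}Z^2\Big)^{1/2}\le\frac{C\ell(t')}{r\sqrt\rho}\,e^{-mt'} .
$$
So there is $C'=C'(N,\alpha,\beta)$ such that $U\ge t'+1$ in $B_{r/4}(x)$ if $r=C'\ell(t')/\sqrt\rho$. By induction, $U\ge t+j$ in $B_{R_j}(x_0)$, where $R_0=R$ and $R_{j+1}=R_j-C'\ell(t+j)/\sqrt\rho$. By \eqref{elle}, $\sum_{j\ge0}\ell(t+j)\le2D(t)$. Hence $R_j\ge R/2$ for all $j$ if $c_0=1/(4C')$.
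\end{proof}

In the rest of this section $g\in L^p(\Omega)$ with $p>\max\{1,N/2\}$.

\begin{lemma}\label{lhol}
The function $u$ is continuous in $\Omega$. Moreover, there are $\nu,c_1\in(0,1)$ and $C$, depending only on $N,p,\alpha,\beta$, with the following property. Let $B_{4r}(x_0)\subset\Omega$ and $0\le t<\infty$, and suppose that
\begin{equation}\label{scale}
U(x_0)\ge t,\qquad r\Big(\fint_{B_{4r}(x_0)}g^p\Big)^{\frac1{2p}}\le\ell(t).
\end{equation}
Then $U(x)\ge t-1$ for $|x-x_0|\le c_1r$. If $U(x_0)=t$, then for the same $x$
$$
|U(x)-t|\le\min\{\log2,\ C(|x-x_0|/r)^\nu\}.
$$
\end{lemma}

\begin{proof}
Let $i$ and $S$ be the infimum and the supremum of $W$ in a ball $B_{4s}\subset\Omega$. By \eqref{subsup} we may apply (WH) both to $W-i$ and to $S^m-W^m$. Since $S^{m-1}(S-W)\le S^m-W^m\le mS^{m-1}(S-W)$, we obtain
\begin{gather*}
\fint_{B_{2s}}(W-i)\le C\Big(\inf_{B_s}W-i+s^{2-N/p}\|gG(W)\|_{L^p(B_{4s})}\Big),\\
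\fint_{B_{2s}}(S-W)\le C\Big(S-\sup_{B_s}W\Big).
\end{gather*}
Adding these inequalities gives, for some $c\in(0,1)$,
\begin{equation}\label{osc}
\osc_{B_s}W\le(1-c)\osc_{B_{4s}}W+Cs^{2-N/p}\|gG(W)\|_{L^p(B_{4s})}.
\end{equation}
As $G$ is bounded, $W$ is continuous, and so is $u$.

Now assume \eqref{scale}, and center all balls at $x_0$. The monotonicity of $G(w)$ and of $G(w)/w$ gives $G(W)\le\ell(t)^{-2}(W+e^{-t})$. Thus (WH) applies to $W+e^{-t}$ with $V=g\,\ell(t)^{-2}$, and yields $\fint_{B_{2r}}W\le Ce^{-t}$. By (LB) for $W^m$, with exponent $1/m$, we get $W\le Ce^{-t}$ in $B_r$. Therefore, for $4s\le r$, the last term of \eqref{osc} is at most $Ce^{-t}(s/r)^{2-N/p}$. Iterating \eqref{osc} as in \cite[Lemma 8.23]{GT}, we find
$$
|W(x)-W(x_0)|\le Ce^{-t}(|x-x_0|/r)^\nu\quad\mbox{in }B_r .
$$
It remains to choose $c_1$ so that the right hand side is at most $e^{-t}/2$ for $|x-x_0|\le c_1r$.
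\end{proof}

Fix $p_0$ with $\max\{1,N/2\}<p_0<p$, extend $g$ by zero, and let
$$
g^\sharp=\big(\mathcal M(g^{p_0})\big)^{1/(2p_0)},
$$
where $\mathcal M$ is the Hardy--Littlewood maximal operator. Then $g^\sharp\in L^{2p}(\rn)$, and $g^\sharp$ is locally bounded in $\Omega$ if $g$ is.

\begin{lemma}\label{lpath}
There are $c,C>0$ such that, if $|x-y|\le c\dist(x,\partial\Omega)$, $U(x)<\infty$ and $U(y)\ge U(x)+1$, then
$$
\int_{U(x)}^{U(y)}\ell\le C|x-y|^{1-\frac N{2p}}\,\|g^\sharp\|_{L^{2p}(B_{|x-y|}(x))}.
$$
If $g\in L^\infty_{\rm loc}(\Omega)$, the right hand side is at most $C'|x-y|$, locally uniformly in $x$.
\end{lemma}

\begin{proof}
Let $B=B_{|x-y|}(x)$ and $t=U(x)$. For $\zeta\in B$, let $\Gamma$ be the broken line from $x$ to $y$ through $\zeta$. For each integer $j$ with $0\le j\le U(y)-t$, let $x_j$ be the first point of $\Gamma$ at which $U=t+j$. Let $\Gamma_j$ be the arc from $x_j$ to $x_{j+1}$, and let $s_j$ be its length.

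We use Lemma \ref{lhol} with the exponent $p_0$, the center $x_j$, the level $t+j$ and the radius $r=s_j/c_1$. If $c$ is small, then $B_{4r}(x_j)\subset\Omega$. Since $U(x_{j+1})-U(x_j)>\log2$, the second inequality in \eqref{scale} must fail. As $B_{4r}(x_j)\subset B_{5r}(\xi)$ for every $\xi\in\Gamma_j$, it follows that $\ell(t+j)\le Cs_j\inf_{\Gamma_j}g^\sharp$. There is at least one arc, and $\ell$ is nonincreasing. Summing over the arcs, we get
$$
\int_{U(x)}^{U(y)}\ell\le2\sum_j\ell(t+j)\le C\int_\Gamma g^\sharp\,ds .
$$
As in the proof of Morrey's inequality, the average of the right hand side over $\zeta\in B$ is at most
$$
C\int_Bg^\sharp(\xi)\big(|\xi-x|^{1-N}+|\xi-y|^{1-N}\big)\,d\xi .
$$
Since $2p>N$, H\"older's inequality concludes the proof.
\end{proof}

\begin{cor}\label{cloc}
Suppose also that $g\in L^\infty_{\rm loc}(\Omega)$, and let $\omega\Subset\Omega$. For every sufficiently small $c_2>0$ there is $C$ such that the following holds. If $x_0\in\overline\omega$, $0\le t<\infty$, $U(x_0)\ge t$, $r=c_2\ell(t)$ and $x\in B_{2r}(x_0)$, then
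\begin{itemize}
\item[i)] $|U(x)-t|\le\min\{1,\ C(|x-x_0|/r)^\nu\}$, provided that $U(x_0)=t$;
\item[ii)] $u(x_0)-u(x)\le C\ell(t)^2(|x-x_0|/r)^\nu$.
\end{itemize}
\end{cor}

\begin{proof}
Since $\ell\le\ell(0)$, Lemma \ref{lhol} applies with radius $2r/c_1$ if $c_2$ is small. This gives i), and also $U(x)\ge t-1$.

To prove ii) we may assume that $U(x)<t_0:=U(x_0)$. Note that $u(x_0)-u(x)=\int_{U(x)}^{t_0}\ell^2$. If $t_0\ge U(x)+1$, then by \eqref{elle} and Lemma \ref{lpath} this integral is at most $C\ell(t)|x-x_0|$, which is enough. Otherwise $t_0<\infty$, and
$$
t_0-U(x)\le C\big(|x-x_0|/\ell(t_0)\big)^\nu .
$$
Indeed, this is i) at the level $t_0$ if $|x-x_0|<2c_2\ell(t_0)$, and it is trivial if not. So the integral is at most $C\ell(t_0)^{2-\nu}|x-x_0|^\nu$, and $\ell(t_0)\le\ell(t)$.
\end{proof}

\section{Proof of Theorem \ref{tthr}}

Let $z\in\huz$ solve $-Lz=f$. Then $z\in C(\overline\Omega)$ and $z=0$ on $\partial\Omega$, and $0\le u_\la\le\la z$ by the maximum principle. Together with Lemma \ref{lhol}, this shows that $u_\la\in C(\overline\Omega)$, that $F_\la$ is a compact subset of $\Omega$, and that $F_\la=\emptyset$ for small $\la$. By Lemma \ref{lcomp},
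\begin{equation}\label{lip}
0\le u_\mu-u_\la\le(1-\la/\mu)\,\si\qquad\mbox{for }\la<\mu .
\end{equation}
Hence $\{\la>0:F_\la=\emptyset\}$ is an open interval, namely $(0,\La_f)$.

If $F_\la\ne\emptyset$, take $y\in\partial F_\la$ and $x\notin F_\la$ close to $y$. Lemma \ref{lpath} shows that $D$ is finite, so $\sqrt h\in L^1(0,\si)$ by \eqref{DP}. We assume this from now on.

By Lemma \ref{lnd} with $t=0$, the set $F_\la$ contains a ball when $\la$ is large. If $F_\mu$ contains a ball $B$, then $\inf_B\tau(u_\la)\to\infty$ as $\la\to\mu$, by \eqref{lip}. By Lemma \ref{lnd} again, $F_\la$ contains a ball for all $\la$ close to $\mu$. Therefore the values of $\la$ for which $F_\la$ has interior points form an open half-line $(\La_f^*,\infty)$, with $\La_f\le\La_f^*<\infty$.

Assertions i)--iii) will follow once we show that $|\partial F_\la|=0$. Let $g=\la f$ and $U=\tau(u_\la)$. Let $x_0\in F_\la$ be a density point of $F_\la$ and a Lebesgue point of $(g^\sharp)^{2p}$. There is $\eta(R)$, tending to $0$ as $R\to0$, such that every $x\in B_R(x_0)$ lies within distance $\eta(R)R$ of $F_\la$. For small $R$, Lemma \ref{lpath} then gives
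$$
\sup_{B_R(x_0)}D(U)\le C(\eta(R)R)^{1-\frac N{2p}}\|g^\sharp\|_{L^{2p}(B_{2R}(x_0))}=o(R).
$$
By Lemma \ref{lnd}, $x_0$ is interior to $F_\la$. Since almost every point of $F_\la$ is of this kind, $|\partial F_\la|=0$.

Finally, if $f\in L^\infty_{\rm loc}(\Omega)$, Lemma \ref{lpath} gives
\begin{equation}\label{growth}
D(U(x))\le C\dist(x,F_\la)\qquad\mbox{near }F_\la .
\end{equation}
By \eqref{elle} we have $D\ge2\ell$, so $\si-u_\la=\int_U^\infty\ell^2\le\ell(U)D(U)\le D(U)^2/2$. This proves the last assertion. \qed

\section{Nonexistence of solutions for $\la>\La_f$}

We shall compare $u_\mu$ with a perturbation of $u_\la$ of size $\eps$. The convexity argument of Lemma \ref{lcomp} then produces a gradient term with a coefficient of order $1/\eps$. The next lemma shows that the gain $(\mu-\la)f$ still prevails. It holds for every matrix satisfying \eqref{ell} in $B_1$.

\begin{lemma}\label{lkey}
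Given $A\ge1$, $b>0$ and $\nu\in(0,1)$, there are $\eps_0>0$ and an integer $k$, depending only on these numbers and on $N,\alpha,\beta$, with the following property. Let $0<\eps\le\eps_0$ and $\|E\|_{L^2(B_1)}\le\eps^k$. Let $z\in H^1(B_1)\cap C(\overline{B_1})$ satisfy $z(y)\le A|y|^\nu$ in $B_1$ and
\begin{equation}\label{key}
-Lz+\frac A\eps|\D z|^2\ge b+\dive E
\end{equation}
when tested with nonnegative functions of $H^1_0(B_1)\cap L^\infty(B_1)$ that vanish on $\{z\ge\eps\}$. Then $\inf_{B_1}z<-A\eps$.
\end{lemma}

\begin{proof}
Suppose that $z\ge-A\eps$. Fix an integer $k>\max\{1,N/\nu\}$ and set
$$
\kappa=\frac{2A}\alpha,\quad\zeta(y)=1-|y|,\quad\psi=(e^{-\kappa z/\eps}-e^{-\kappa})^+,\quad\psi_1=\kappa e^{-\kappa z/\eps}\chi_{\{z<\eps\}} .
$$
Then $\D\psi=-\psi_1\D z/\eps$ and $\kappa\psi\le\psi_1\le C$, where constants do not depend on $\eps$. Testing \eqref{key} with $\zeta^{2k}\psi$, we obtain
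\begin{multline*}
b\int\zeta^{2k}\psi+\frac\alpha{2\eps}\int\zeta^{2k}\psi_1|\D z|^2\\
\le2k\int\zeta^{2k-1}\psi\,(\beta|\D z|+|E|)+\frac1\eps\int\zeta^{2k}\psi_1|E||\D z| .
\end{multline*}
By Young's inequality,
$$
b\int\zeta^{2k}\psi\le C\eps\int\zeta^{2k-2}\psi+\frac C\eps\int|E|^2 .
$$
Since $C\eps\zeta^{2k-2}\le\frac b2\zeta^{2k}+C'\eps^k$, it follows that $\int\zeta^{2k}\psi\le C\eps^k$. On the other hand, $z\le\eps/2$ for $|y|\le(\eps/2A)^{1/\nu}$, so $\int\zeta^{2k}\psi\ge c\,\eps^{N/\nu}$. This is a contradiction for small $\eps$.
\end{proof}

In the two proofs below we fix $\la<\mu$ with $F_\la\neq\emptyset$, and we write $u=u_\la$, $\tu=u_\mu$, $U=\tau(u)$ and $\tU=\tau(\tu)$. Thus $U\le\tU$. We denote by $\rho>0$ a lower bound for $f$ on the compact set under consideration. In both cases the equality $\La_f^*=\La_f$ follows from the strict inclusion, because $F_{\La_f}\ne\emptyset$.

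\subsection{Continuous data}

\begin{proof}[Proof of Theorem \ref{tcont}]
Fix open sets with $F_\mu\subset\omega\Subset\omega'\Subset\Omega$. Let $c_2$ be such that Corollary \ref{cloc} holds in $\omega'$ for both $u$ and $\tu$. For small $a\in\rn$ put $v=u(\cdot+a)$, $M_a=M(\cdot+a)$ and $f_a=f(\cdot+a)$. We claim that there is $\eps\in(0,1/4)$ such that, for all small $a$,
\begin{equation}\label{slide}
\Xi:=\tu+4\eps\,\de(\tu)-v\ge0\quad\mbox{in }\overline\omega .
\end{equation}
Since $\de(\tu)\le\si-\tu$, this forces $\tu=\si$ wherever $v=\si$. Hence $F_\la-a\subset F_\mu$ for all small $a$, which is the assertion.

Suppose that $\Xi$ has a negative minimum over $\overline\omega$ at a point $x_0$. Then $\tu(x_0)<v(x_0)\le\si$. Set $t=\tU(x_0)$, $d=\de(\tu(x_0))=\ell(t)^2$ and $r=c_2\sqrt d$. We have $4\eps d<u(x_0+a)-u(x_0)$. So, for fixed $\eps$ and small $a$, the number $d$ is small, $x_0$ is close to $F_\mu$, and $B_{2r}(x_0)\subset\omega$. In this ball, Corollary \ref{cloc} i), \eqref{elle} and \eqref{delta} give
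\begin{equation}\label{inball}
|\tu-\tu(x_0)|\le d\min\{3,\ C(|x-x_0|/r)^\nu\},\qquad h(\tu)\le\frac\beta{\de(\tu)}\le\frac{3\beta}d .
\end{equation}
Define
$$
z=(1+\eps)\tu-v,\qquad\hat z(y)=\frac{z(x_0+ry)-z(x_0)}d .
$$
By \eqref{inball} and Corollary \ref{cloc} ii), applied to $u$ at $x_0+a$, we have $\hat z(y)\le C|y|^\nu$ in $B_1$. Since $z=\Xi+\eps\tu-4\eps\de(\tu)$ and $|\de'|\le1$, the minimality of $\Xi(x_0)$ gives
\begin{equation}\label{lower}
\hat z\ge-15\eps\quad\mbox{in }B_1 .
\end{equation}

At points where $z<z(x_0)+\eps d$ we have
$$
\tu-v=z-\eps\tu<-4\eps d+\eps d+\eps(\tu(x_0)-\tu)\le0 .
$$
There, $h(v)|\D v|^2\ge h(\tu)|\D v|^2$ a.e. Moreover $(1+\eps)|\D\tu|^2\le|\D v|^2+|\D z|^2/\eps$. Subtracting the equations, we obtain on that set, for small $a$,
$$
-\dive(M_a\D z)+\frac{3\beta}{\eps d}|\D z|^2\ge\frac{(\mu-\la)\rho}2+(1+\eps)\dive\big((M-M_a)\D\tu\big).
$$
Here we used that $\mu f-\la f_a\ge(\mu-\la)\rho/2$, by the continuity of $f$.

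After rescaling, $\hat z$ satisfies \eqref{key} for any $A\ge3\beta$, with $b=c_2^2(\mu-\la)\rho/2$ and
$$
|E|\le2\sup_\omega|M-M_a|\,|\D\hat u|,\qquad\hat u(y)=\frac{\tu(x_0+ry)-\tu(x_0)}d .
$$
In $B_2$ we have $|\hat u|\le3$, and $-\dive(M(x_0+ry)\D\hat u)\le C$. So $\|\D\hat u\|_{L^2(B_1)}\le C$ by Caccioppoli's inequality.

None of the constants depends on $\eps$, $a$ or $x_0$. We fix $A\ge15$ large enough, then $\eps\le\eps_0$, and finally we take $a$ so small that $\|E\|_{L^2(B_1)}\le\eps^k$. Lemma \ref{lkey} then contradicts \eqref{lower}, and \eqref{slide} is proved.
\end{proof}

\subsection{Measurable data}

We first express the condition $\Theta(h)<\infty$ in terms of $D$. It turns out to be a doubling condition.

\begin{lemma}\label{ldoub}
Let $\sqrt h\in L^1(0,\si)$. Then $\Theta(h)<\infty$ if and only if there is $C_0$ such that
\begin{equation}\label{doub}
(1+t)\,\ell(t)\le C_0D(t)\qquad\forall t\ge0 .
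\end{equation}
\end{lemma}

\begin{proof}
Only large values of $t=\tau(s)$ matter in \eqref{doub}, so we take $s$ close to $\si$. The condition $\Theta(h)<\infty$ means that $H\le C\sqrt{h/\beta}\,P$ near $\si$.

Assume this inequality. Then $-P'/P\le CH'/H$, so $H\to\infty$ and $\log(1/P)\le CH$. Since $\ell\le\sqrt{\beta/h}$, we also have $H\ell\le CP$. Now
$$
1+t=1+H+\log\de(0)+2\log\frac1P+2\log\frac P\ell\le CH+\frac{2P}\ell .
$$
Hence $(1+t)\ell\le CP\le CD$, by \eqref{DP}.

Conversely, assume \eqref{doub}. By \eqref{DP}, we have $\sqrt\de=o(P)$ and $D\circ\tau\le2P$ near $\si$. The function $H$ is unbounded, for otherwise $P\le C\sqrt{\si-s}\le C\sqrt\de$ by the Cauchy--Schwarz inequality. Define $s'<s$ by $H(s')=H(s)-1$, so that $s'\to\si$ as $s\to\si$. Then
$$
e\,\de(s')\ge s-s'\ge\frac\beta{h(s)},\qquad P(s')-P(s)\le\sqrt{s-s'}\le\sqrt{e\,\de(s')}\le\frac{P(s')}2 .
$$
Since $H(s)\le1+\tau(s')$, we conclude that
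$$
H(s)\sqrt{\frac\beta{e\,h(s)}}\le(1+\tau(s'))\sqrt{\de(s')}\le2C_0P(s')\le4C_0P(s).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain} a)]
Let $Q$ and $\tilde Q$ be the quadratic forms in \eqref{eqU} associated with $u$ and $\tu$. If $M\equiv I$ they coincide. In the other two cases $q$ has a limit at $\si$. Indeed, if $h\in L^1(0,\si)$, then $q(s)\le h(s)(\si-s)/\beta\to0$. In the last case, l'H\^opital's rule gives
$$
\lim_{s\to\si^-}q(s)=\lim_{s\to\si^-}\frac{\int_s^\si e^{-H}}{\beta e^{-H(s)}/h(s)}=\lim_{s\to\si^-}\frac1{1-\beta(1/h)'(s)} .
$$
Thus, in all cases, for every $\eps>0$ there is $t_\eps\ge2$ such that
\begin{equation}\label{QQ}
\tilde Q\le(1+\eps/4)\,Q\qquad\mbox{where }t_\eps-1\le U\le\tU<\infty .
\end{equation}

\emph{Step 1. There is $\eps\in(0,1)$ such that}
\begin{equation}\label{gain}
\tU\ge(1+\eps)U-2\eps t_\eps\quad\mbox{in }\Omega .
\end{equation}
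Let $c_2$ be such that Corollary \ref{cloc} holds in $\omega=\{\tU>1\}\Subset\Omega$ for both $u$ and $\tu$. Set $z=\tU-(1-\eps)U$, which is nonnegative in $\Omega\setminus F_\mu$. Consider a point $x_0\notin F_\mu$ with $U(x_0)\ge t_\eps$, and let $r=c_2\ell(\tU(x_0))\le c_2\ell(U(x_0))$. By Corollary \ref{cloc} i), in $B_{2r}(x_0)$ both $U$ and $\tU$ differ from their values at $x_0$ by at most $\min\{1,C(|x-x_0|/r)^\nu\}$. In this ball, \eqref{QQ} and Young's inequality give
$$
\tilde Q(\D\tU)\le\Big(1+\frac\eps4\Big)^2(1-\eps)^2Q(\D U)+\frac{7\beta}\eps|\D z|^2\le(1-\eps)Q(\D U)+\frac{7\beta}\eps|\D z|^2 .
$$
Since $\ell(U)\ge\ell(\tU)$, it follows from \eqref{eqU} that
$$
-Lz+\frac{7\beta}\eps|\D z|^2\ge\frac{(\mu-\la)f}{\ell(\tU)^2}\ge\frac{(\mu-\la)\rho\,c_2^2}{3r^2}.
$$
So Lemma \ref{lkey} applies to $z(x_0+ry)-z(x_0)$, with $E=0$ and with constants $A\ge2$ and $b$ that do not depend on $\eps$ or $x_0$. Fix $\eps$ accordingly. We obtain a point $x_1\in B_r(x_0)$, hence $x_1\notin F_\mu$, such that $z(x_1)<z(x_0)-2\eps$. As $|U(x_1)-U(x_0)|\le1$, we also have
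$$
(z-2\eps U)(x_1)\le(z-2\eps U)(x_0).
$$
We repeat the argument from $x_1$, and so on. At each step $z$ decreases by at least $2\eps$, and $z\ge0$. So after finitely many steps we reach a point where $U<t_\eps$, and there $z-2\eps U\ge-2\eps t_\eps$. Hence the same bound holds at $x_0$, and this is \eqref{gain}. At points where $U<t_\eps$ or $\tU=\infty$, the inequality \eqref{gain} is obvious.

\emph{Step 2.} Suppose that some $x_0\in F_\la$ is not interior to $F_\mu$. For small $R>0$, the quantity $t(R)=\min_{\overline{B_R(x_0)}}U$ is finite and continuous in $R$, and it tends to $\infty$ as $R\to0$. By \eqref{growth}, $D(t(R))\le CR$. By \eqref{gain}, $\tU\ge(1+\eps/2)t(R)$ in $B_R(x_0)$ for small $R$. Since $x_0$ is not interior to $F_\mu$, Lemma \ref{lnd} gives
$$
D\big((1+\eps/2)\,t(R)\big)>c_0\sqrt{\mu\rho}\,R .
$$
The function $t(R)$ takes all large values. Therefore, for all large $t$,
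$$
\frac{\eps t}2\,\ell\big((1+\eps/2)t\big)\le D(t)\le C\,D\big((1+\eps/2)t\big).
$$
This implies \eqref{doub}, which contradicts $\Theta(h)=\infty$ by Lemma \ref{ldoub}.
\end{proof}

\section{Existence of solutions for $\la>\La_f$}

We now prove Theorem \ref{tmain} b). The datum will be large on thin concentric shells. The idea comes from the Kronig--Penney model: for $w''=Vw$, with $V$ a periodic array of point masses, the exponential growth rate depends only logarithmically on the size of the masses when they are large. We place the shells so that the problem with $\la=1$ is in this regime at every scale. Lowering $\la$ then has too little effect to detach the solution from the level $\si$.

Here $M\equiv I$, so $W_\la=\Psi(u_\la)$ solves $\Delta W_\la=\la fG(W_\la)$, with $W_\la=1$ on $\partial\Omega$. Since $G$ is nondecreasing, subsolutions and supersolutions of this equation can be compared by testing with the positive part of their difference. By Lemma \ref{ldoub}, the inequality \eqref{doub} holds, and integrating it gives
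\begin{equation}\label{poly}
D(t)\le\Big(\frac{1+t'}{1+t}\Big)^{C_0}D(t')\qquad\mbox{for }0\le t\le t' .
\end{equation}

\subsection{Construction of the datum}

Let $n\ge5$ be a large number, to be chosen, and set
$$
\eps=e^{-n/2},\qquad\ell_j=\ell(jn)\quad(j\ge1),\qquad r_j=\sum_{i>j}\ell_i\quad(j\ge0).
$$
Thus $r_j$ decreases to $0$, the interval $[r_j,r_{j-1}]$ has length $\ell_j$, and $D((j+1)n)\le nr_j$. From \eqref{elle}, \eqref{doub} and \eqref{poly} we obtain
\begin{equation}\label{cells}
\ell_j\le e^{n/2}\ell_{j+1},\qquad j\,\ell_{j+1}\le C_0r_j,\qquad r_{j-1}\le C_1r_j\qquad(j\ge1),
\end{equation}
where $C_1=1+C_02^{C_0}$ does not depend on $n$. Define
$$
f(x)=\begin{cases}\eps^{-2}&\mbox{if }r_j<|x|<r_j+\eps\ell_j\mbox{ for some }j\ge1,\\ 1&\mbox{otherwise.}\end{cases}
$$
A dilation of the domain multiplies $\La_f$ and $\La_f^*$ by the same factor. After a translation and a dilation we may therefore assume that
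$$
B_{\vartheta r_0}\subset\Omega\subset B_{r_0},
$$
where $\vartheta\in(0,1)$ does not depend on $n$. We shall prove that $\La_f^*\ge1$ and $\La_f\le1/T$ if $n$ is large.

\subsection{A solution for $\la=1$}

Let $y$ be the $C^1$ function on $[0,1]$ determined by
$$
y''=\eps^{-2}y\ \mbox{ in }(0,\eps),\qquad y''=y\ \mbox{ in }(\eps,1),\qquad y(0)=1,\quad y'(0)=b .
$$
Then $y(\eps)=\cosh1+b\eps\sinh1$ and $y'(\eps)=\eps^{-1}\sinh1+b\cosh1$. So $y(1)=k_1+k_2b$, with $0<k_1\le C/\eps$ and $0<k_2\le C$ for an absolute constant $C$. Choose $b$ so that $y(1)=e^n$. For large $n$ we have $b\ge3e^{n/2}$. Hence $y$ is increasing, and $y'(1)\le\coth(1-\eps)\,y(1)\le3e^n$. Set $\underline W(0)=0$ and
$$
\underline W(r)=e^{-jn}\,y\Big(\frac{r-r_j}{\ell_j}\Big)\qquad\mbox{for }r_j\le r\le r_{j-1} .
$$
This function is continuous and increasing, and $\underline W(r_0)=1$. On $(r_j,r_{j-1})$ we have $\underline W\ge e^{-jn}$, and therefore
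$$
\underline W''=f\,\ell_j^{-2}\,\underline W\ge fG(\underline W).
$$
At the points $r_j$, $j\ge1$, the first inequality in \eqref{cells} gives
$$
\underline W'(r_j^-)\le\frac{3e^{-jn}}{\ell_{j+1}}\le\frac{b\,e^{-jn}}{\ell_j}=\underline W'(r_j^+).
$$
So $\underline W$ is convex and Lipschitz on $[0,r_0]$, and the function $\underline W(|x|)$ satisfies $\Delta\underline W\ge fG(\underline W)$ in $B_{r_0}$. (For $N\ge2$ the origin is removable for Lipschitz functions, and for $N=1$ the even extension is convex.) By comparison, $W_1\ge\underline W>0$ in $\Omega\setminus\{0\}$. Hence $u_1$ is a solution, and $\La_f^*\ge1$.

\subsection{Touching for $\la=1/T$}

Let $\la=1/T$. Let $W=e^{-U}$ correspond to the relaxed solution with datum $\la f$ in the ball $B_{\vartheta r_0}$. By comparison $W_\la\le W$ in this ball, so it suffices to prove that $W(0)=0$. By uniqueness $W$ is radial. It is of class $C^1$, it solves
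$$
(r^{N-1}W')'=\la r^{N-1}fG(W),\qquad W'(0)=0,
$$
and it is nondecreasing in $r$.

\emph{Step 1. If $n$ is large, the following holds. Let $j<j'$ and $0\le t<\infty$ satisfy}
\begin{equation}\label{step}
r_j\le\vartheta r_0,\qquad r_j\le2C_1r_{j'},\qquad r_j-r_{j'}\ge\eps^{1/4}\ell(t),\qquad U(r_j)\ge t .
\end{equation}
\emph{Then $U(r_{j'})\ge t+n/5$.}

Each interval $(r_i,r_{i-1})$ begins with a shell on which $f$ has integral $\ell_i/\eps$. Hence $\int_{r_{j'}}^rf\ge(r-r_{j'})/\eps$ for $r_{j'}\le r\le r_j$. Also $G(W)\ge W(r_{j'})/\ell(t)^2$ on this interval. Integrating the equation twice, we find
$$
W(r_j)\ge\la(2C_1)^{1-N}\,\frac{(r_j-r_{j'})^2}{2\eps\,\ell(t)^2}\,W(r_{j'})\ge\frac\la2(2C_1)^{1-N}e^{n/4}\,W(r_{j'}).
$$
For large $n$ the last factor in front of $W(r_{j'})$ exceeds $e^{n/5}$, which proves the claim.

\emph{Step 2. Step 1 can be iterated indefinitely.} Set
$$
a_k=\eps^{1/4}\ell(kn/5),\qquad A_k=\sum_{i\ge k}a_i\qquad(k\ge0),
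$$
and fix an integer $K\ge4(C_0+1)$. By \eqref{doub} and \eqref{poly},
$$
A_k\le(C_0+1)\,\eps^{1/4}D(kn/5)\le(C_0+1)\,e^{-n/8}(5K+n+1)^{C_0}\,n\,r_{Kk} .
$$
So we can fix $n$ so large that
\begin{equation}\label{room}
8A_k\le\frac\vartheta{C_1}\,r_{Kk}\qquad\forall k\ge0 .
\end{equation}
Let $j_0\ge1$ be the least index with $r_{j_0}\le\vartheta r_0$. By \eqref{cells} and \eqref{room}, $r_{j_0}\ge8A_0$. We define $j_{k+1}$ recursively as the least index $j$ such that $r_{j_k}-r_j\ge a_k$. To see that this is possible, we suppose that $j_0<\dots<j_k$ have been defined and show that
\begin{equation}\label{alive}
r_{j_k}\ge4a_k .
\end{equation}

Let $k_0\le k$ be the largest index with $r_{j_{k_0}}\ge8A_{k_0}$, and write $J=j_{k_0}$. For $k_0<i\le k$ we have $r_{j_i}<8A_i\le r_{Ki}$, so $j_i\ge\max\{Ki,J+1\}$. Since $\ell_j$ is nonincreasing in $j$, \eqref{cells} gives
$$
\sum_{i=k_0+1}^k\ell_{j_i}\le\frac1K\sum_{j\ge1}\ell_{\max\{j,J+1\}}=\frac{J\ell_{J+1}+r_J}K\le\frac{r_J}4 .
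$$
By the minimality of $j_{i+1}$, we have $r_{j_i}-r_{j_{i+1}}\le a_i+\ell_{j_{i+1}}$. Therefore
$$
r_{j_k}\ge r_J-A_{k_0}-\frac{r_J}4\ge\frac{r_J}2\ge4A_{k_0}\ge4a_k ,
$$
which is \eqref{alive}. Hence $j_{k+1}$ exists. Moreover, by its minimality and by \eqref{cells},
$$
C_1r_{j_{k+1}}\ge r_{j_{k+1}-1}\ge r_{j_k}-a_k\ge\tfrac12r_{j_k} .
$$

Thus the first three conditions in \eqref{step} hold with $j=j_k$, $j'=j_{k+1}$ and $t=kn/5$. Starting from $U(r_{j_0})\ge0$, Step 1 gives $U(r_{j_k})\ge kn/5$ for all $k$. So $W(0)=0$, that is, $0\in F_{1/T}$. Hence
$$
\La_f\le\frac1T\le\frac{\La_f^*}T,
$$
and the proof of Theorem \ref{tmain} is complete. \qed

\begin{thebibliography}{99}

\bibitem{AP} H.W. Alt, D. Phillips, \emph{A free boundary problem for semilinear elliptic equations}, J. Reine Angew. Math. 368 (1986), 63--107.

\bibitem{APR} L. Ambrosio, A.C. Ponce, R. Rodiac, \emph{Critical weak-$L^p$ differentiability of singular integrals}, Rev. Mat. Iberoam. 36 (2020), 2033--2072.

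\bibitem{AS} D. Arcoya, S. Segura de Le\'on, \emph{Uniqueness of solutions for some elliptic equations with a quadratic gradient term}, ESAIM Control Optim. Calc. Var. 16 (2010), 327--336.

\bibitem{BSS} C. Bandle, R.P. Sperb, I. Stakgold, \emph{Diffusion and reaction with monotone kinetics}, Nonlinear Anal. 8 (1984), 321--333.

\bibitem{BBGK} G. Barles, A.-P. Blanc, C. Georgelin, M. Kobylanski, \emph{Remarks on the maximum principle for nonlinear elliptic PDEs with quadratic growth conditions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 28 (1999), 381--404.

\bibitem{BLOP} L. Boccardo, T. Leonori, L. Orsina, F. Petitta, \emph{Quasilinear elliptic equations with singular quadratic growth terms}, Commun. Contemp. Math. 13 (2011), 607--642; arXiv:2508.07695.

\bibitem{DPP} L. Dupaigne, A.C. Ponce, A. Porretta, \emph{Elliptic equations with vertical asymptotes in the nonlinear term}, J. Anal. Math. 98 (2006), 349--396.

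\bibitem{FY} X. Fern\'andez-Real, H. Yu, \emph{Generic properties in free boundary problems}, arXiv:2308.13209.

\bibitem{FP} A. Friedman, D. Phillips, \emph{The free boundary of a semilinear elliptic equation}, Trans. Amer. Math. Soc. 282 (1984), 153--182.

\bibitem{GS} D. Giachetti, S. Segura de Le\'on, \emph{Quasilinear stationary problems with a quadratic gradient term having singularities}, J. London Math. Soc. 86 (2012), 585--606.

\bibitem{GT} D. Gilbarg, N.S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HL} Q. Han, F. Lin, \emph{Elliptic partial differential equations}, 2nd ed., Courant Lecture Notes 1, Amer. Math. Soc., 2011.

\bibitem{J} V. Julin, \emph{Generalized Harnack inequality for semilinear elliptic equations}, J. Math. Pures Appl. 106 (2016), 877--904.

\bibitem{LP} T. Leonori, A. Porretta, \emph{On the comparison principle for unbounded solutions of elliptic equations with first order terms}, J. Math. Anal. Appl. 457 (2018), 1492--1501.

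\bibitem{SSo} B. Sirakov, A. Sobral, \emph{Keller--Osserman and Harnack type results for nonlinear elliptic PDE with unbounded ingredients}, arXiv:2510.23834.

\bibitem{SS} B. Sirakov, P. Souplet, \emph{The V\'azquez maximum principle and the Landis conjecture for elliptic PDE with unbounded coefficients}, Adv. Math. 387 (2021), 107838.

\bibitem{St} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier 15 (1965), 189--258.

\bibitem{V} J.L. V\'azquez, \emph{A strong maximum principle for some quasilinear elliptic equations}, Appl. Math. Optim. 12 (1984), 191--202.

\end{thebibliography}

\end{document}
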